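\documentclass[a4paper,11pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\veps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}
\def\d{\partial}
\allowdisplaybreaks

\title{\Large\textbf{\textsc{A singular limit problem for capillary fluids\\ with a bounded measurable rotation vector}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

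\begin{document}
\maketitle

\subsubsection*{Abstract}
{\small We study the combined incompressible and fast rotation limit for a Navier-Stokes-Korteweg system, with constant capillarity and ill-prepared data. We identify the limit dynamics for every bounded, divergence-free rotation vector. This vector may be discontinuous, vanish, change direction and depend on all three space variables. An example shows that the divergence-free condition cannot be dropped.

For a vertical rotation vector $\mf c(x^h)\,e^3$, this removes both the regularity and the non-degeneracy assumptions from a theorem of Fanelli. If $\mf c\neq0$ almost everywhere, we also prove that the whole family of solutions converges, and that the non-linear term of the limit equation is carried by the level sets of $\mf c$ of positive measure.

The proof rests on a pseudomomentum identity for the displacement of the waves, which contains no derivative of the rotation vector.}

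\paragraph*{2020 Mathematics Subject Classification:}{\small 35Q35 (primary); 35B25, 35B40, 76U05 (secondary).}

\paragraph*{Keywords:}{\small Navier-Stokes-Korteweg system; low Mach and Rossby numbers; variable rotation axis; rough coefficients; compensated compactness; pseudomomentum.}

\section{Introduction}\label{s:intro}

This paper is concerned with the fast rotation asymptotics of a viscous capillary fluid, when the rotation vector varies in space and has no regularity.

The density $\rho$ and the velocity $u\in\R^3$ obey the Navier-Stokes-Korteweg equations
\begin{equation}\label{eq:NSK}
\begin{cases}
\d_t\rho+\div(\rho u)=0\\[1ex]
\d_t(\rho u)+\div(\rho u\otimes u)+\dfrac{1}{\veps^2}\nabla\Pi(\rho)+\dfrac1\veps\,B\times\rho u-\nu\div(\rho Du)-\dfrac1{\veps^2}\,\rho\nabla\Delta\rho=0\,.
\end{cases}
\end{equation}
Here $\Pi$ is the pressure, $\nu>0$ is fixed, $Du$ is the symmetric part of $\nabla u$ and $B=B(x)$ is the rotation vector. The Mach and Rossby numbers are equal to $\veps$ and the Weber number to $\veps^2$. This is the constant capillarity regime, in which surface tension is still felt in the limit. The problem is to describe weak solutions as $\veps\to0$, for general ill-prepared data. Such data generate waves of amplitude $1$ and frequency $1/\veps$, and one has to decide whether their interactions drive the limit flow.

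When $B=e^3$, the waves can be studied by Fourier analysis. We refer to the book \cite{CDGG} for incompressible fluids, to Feireisl, Gallagher and Novotn\'y \cite{FGN} for barotropic fluids, and to Fanelli \cite{F1} for the Korteweg system. Two-dimensional capillary models with well-prepared data had been treated by Bresch and Desjardins \cite{BD} and by J\"ungel, Lin and Wu \cite{JLW}.

Variable rotation vectors of the form $B=\mf c(x^h)\,e^3$ were considered by Gallagher and Saint-Raymond \cite{GSR}, for the incompressible Navier-Stokes equations. They adapted the compensated compactness method of Lions and Masmoudi \cite{LM}, and found a linear limit equation when $\mf c$ is smooth with non-degenerate critical points. The earlier version \cite{GSR0} of their work also allows a smooth $\mf c$ to be constant on a smooth domain, under geometric assumptions on its level lines. It mentions a variable direction of $B$ as a further problem. The same method was later applied to other models with variable coefficients, see \cite{FGGN}, \cite{FG} and \cite{CF}.

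For system \eqref{eq:NSK}, the closest result to ours is Theorem 2.8 of Fanelli \cite{F2}. It gives convergence, along a subsequence, to a linear parabolic equation when $B=\mf c(x^h)\,e^3$, where $\mf c\in W^{1,\infty}(\R^2)$ is non-zero almost everywhere, $\nabla_h\mf c$ has an admissible modulus of continuity, and
\begin{equation}\label{eq:nondeg}
\lim_{\delta\to0}\ \bigl|\bigl\{x^h\ :\ |\nabla_h\mf c(x^h)|\leq\delta\bigr\}\bigr|=0\,.
\end{equation}
In \cite{F3} the continuity assumption on $\nabla_h\mf c$ was replaced by a condition of Zygmund type. These proofs use the vorticity equation and the frame $\{\nabla_h\mf c,\nabla_h^\perp\mf c\}$. Subsection 4.4 of \cite{F2} observes that Lipschitz regularity appears to be a threshold for this strategy, and asks for an approach that does not need \eqref{eq:nondeg}.

\medbreak
Here we assume only that
\begin{equation}\label{eq:B}
B\in L^\infty(\Omega;\R^3)\qquad\mbox{and}\qquad\div B=0\quad\mbox{in }\mc D'(\Omega)\,.
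\end{equation}
We prove that every limit point solves the equations projected on the kernel of the singular operator, with no contribution from the waves (Theorem \ref{t:main}). Any $B=\mf c(x^h)\,e^3$ with $\mf c\in L^\infty(\R^2)$ satisfies \eqref{eq:B}, so both restrictions discussed in \cite{F2} disappear. Rotation vectors of variable direction are covered as well; we know of no earlier result on this limit in that case.

We obtain the limit equation for all test functions of the kernel with $H^1$ velocity, and not only for the smooth ones. This gives uniqueness, hence convergence of the whole family, for non-vanishing vertical fields and for Lipschitz fields bounded away from zero (Theorem \ref{t:unique}). For vertical fields, the limit equation is linear as soon as each level set of $\mf c$ is negligible (Theorem \ref{t:vertical}). Finally, two examples show that the convergence is not strong in general, and that Theorem \ref{t:main} fails for a smooth $B$ with $\div B\neq0$ (Proposition \ref{p:sharp}).

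Let us describe the proof. As in \cite{LM}, \cite{GSR} and \cite{F2}, we show that the interaction of two waves is a time derivative, up to small terms. We find this derivative in a different way. We first subtract from the solution its average over a time window much longer than $\veps$. The remaining velocity has the form $\veps\d_t\xi$, where the displacement $\xi$ is controlled by the energy bounds. If $\psi$ is a velocity field in the kernel and $L_\psi\xi$ is the Lie bracket of $\psi$ and $\xi$, the relevant quantity is
$$
\int_\Omega\Bigl(\veps\,\d_t\xi+\frac12\,B\times\xi\Bigr)\cdot L_\psi\xi\,dx\,.
$$
Expressions of this type are classical in physics. They appear as the pseudomomentum of Andrews and McIntyre \cite{AM} (see \cite{GV} for a geometric account), and as the canonical conserved quantities of Friedman and Schutz \cite{FS}. Our point is that the corresponding balance law holds for $B\in L^\infty$ and $\psi\in H^1$, and is stable under regularization. The time averages, for their part, converge strongly by an argument modelled on the mean ergodic theorem. It needs no description of the kernel.

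\medbreak
The paper is organized as follows. Section \ref{s:results} contains the hypotheses and the statements, and Section \ref{s:bounds} the uniform bounds. In Section \ref{s:singular} we pass to the limit, study the limit equation and give the two examples. The Appendix contains the tools we quote, two lemmas on rough coefficients and the BD entropy computation.

\paragraph{Notations.}
We write $x=(x^h,x^3)$ and $v=(v^h,v^3)$. The index $h$ on an operator means that it acts on $x^h$ only. For $v\in\R^2$ we set $v^\perp=(-v^2,v^1)$ and $\curl_hv=\d_1v^2-\d_2v^1$, and $\nabla_h^\perp=(-\d_2,\d_1)$. The mean of $f$ with respect to $x^3$ is $\langle f\rangle$. We put $\Lambda:=\Id-\Delta$ and $L^p_T(X):=L^p([0,T];X)$. The operator $J_\delta$ is the mollifier in space defined in Appendix \ref{app:tools}. Constants $C$ never depend on $\veps$.

\section{Basic definitions and results}\label{s:results}

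\subsection{General setting}

We fix $T>0$ and consider \eqref{eq:NSK} in $[0,T]\times\Omega$, where
$$
\Omega:=\R^2\times\T^1\,,\qquad\T^1:=\R/2\Z\,.
$$
As in \cite{F2}, the pressure has a classical and a cold component:
$$
\Pi(\rho)=\frac1{2\g}\,\rho^\g-\frac1{2\g_c}\,\rho^{-\g_c}\,,\qquad\g>1\,,\quad\g_c\geq1\,.
$$
The range treated in \cite{F2} is $1<\g\leq2$ and $\g_c=2$. Note that $\Pi'(1)=1$ and $\Pi'\geq1/2$. Let $h$ and $h_c$ vanish at $1$ together with their first derivatives, with $h''=\rho^{\g-2}/2$ and $h_c''=\rho^{-\g_c-2}/2$. The energy is
$$
E_\veps[\rho,u]:=\int_\Omega\Bigl(\frac12\,\rho|u|^2+\frac{h(\rho)+h_c(\rho)}{\veps^2}+\frac{|\nabla\rho|^2}{2\veps^2}\Bigr)dx\,.
$$

\begin{rem}\label{r:slab}
In \cite{F2}, the problem in the slab $\R^2\times\,]0,1[$ with complete slip conditions is identified with the problem in $\Omega$ for \emph{symmetric} data and solutions: $\rho$ and $u^h$ are even in $x^3$, and $u^3$ is odd. Our setting contains this one. Given a bounded divergence-free $B$ in the slab, extend $B^h$ as an odd function and $B^3$ as an even function. The equations then respect the symmetry. The extension satisfies \eqref{eq:B}, because only the odd part of a test function $\varphi$ contributes to $\int B\cdot\nabla\varphi$, and this part vanishes on the boundary of the slab.
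\end{rem}

\subsection{Weak solutions}

The initial data are ill-prepared. We assume that $\rho_{0,\veps}=1+\veps\,r_{0,\veps}$, that $(r_{0,\veps})_\veps$ is bounded in $H^1\cap L^\infty$, that $(u_{0,\veps})_\veps$ is bounded in $L^2$, and that
\begin{equation}\label{eq:data}
(r_{0,\veps},u_{0,\veps})\rightharpoonup U_0=(r_0,u_0)\qquad\mbox{in }H^1(\Omega)\times L^2(\Omega)\,.
\end{equation}
We take $\veps\leq1$ so small that $|\rho_{0,\veps}-1|\leq1/2$. The initial energies are then bounded.

\begin{defin}\label{d:weak}
We call $(\rho_\veps,u_\veps)_\veps$ an \emph{admissible family of weak solutions} if the following holds.
\begin{itemize}
\item[(i)] $\rho_\veps>0$ almost everywhere, and $u_\veps$ and $Du_\veps$ are locally integrable.
\item[(ii)] For almost every $t\in[0,T]$,
\begin{equation}\label{est:E}
E_\veps[\rho_\veps,u_\veps](t)+\nu\int_0^t\!\!\int_\Omega\rho_\veps|Du_\veps|^2\leq E_\veps[\rho_{0,\veps},u_{0,\veps}]\,,
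\end{equation}
and moreover
\begin{equation}\label{est:BD}
\frac1{\veps^2}\int_0^T\!\!\int_\Omega|\nabla^2\rho_\veps|^2\leq C\,.
\end{equation}
\item[(iii)] System \eqref{eq:NSK} holds against test functions in $\mc D([0,T[\,\times\Omega)$, with initial density $\rho_{0,\veps}$ and initial momentum $\rho_{0,\veps}u_{0,\veps}$. The term $\rho\nabla\Delta\rho$ is read as $\nabla(\rho\Delta\rho)-\Delta\rho\,\nabla\rho$.
\end{itemize}
\end{defin}

The families considered in \cite{F2} are admissible, since \eqref{est:BD} is part of the BD entropy inequality assumed there. Like the convergence theorem of \cite{F2}, our statements concern any given family of this kind. We do not construct weak solutions here; for this we refer, as \cite{F2} does, to \cite{BDZ}. Proposition \ref{p:BD} below shows that the a priori estimates behind \eqref{est:E} and \eqref{est:BD} involve only $\|B\|_{L^\infty}$.

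\subsection{The singular perturbation problem}

For pairs made of a scalar function and a vector field we use the spaces
$$
\mc H:=H^1(\Omega)\times L^2(\Omega;\R^3)\,,\qquad\mc V:=H^2(\Omega)\times H^1(\Omega;\R^3)\,.
$$
The scalar product of $U=(r,u)$ and $\Psi=(\phi,\psi)$ is
$$
(U,\Psi)_{\mc H}:=\int_\Omega\bigl(r\phi+\nabla r\cdot\nabla\phi+u\cdot\psi\bigr)dx\,.
$$
We write $\|\cdot\|_{\mc H(K)}$ when the integral defining the norm is restricted to $K$. The singular perturbation operator and its kernel in $\mc V$ are
$$
\mc A(\phi,\psi):=\bigl(\div\psi\,,\ B\times\psi+\nabla\Lambda\phi\bigr)\,,\qquad\mc K:=\{\Psi\in\mc V\ :\ \mc A\Psi=0\}\,.
$$

\begin{defin}\label{d:limit}
A pair $U=(r,u)\in L^\infty_T(\mc H)\cap L^2_T(\mc V)$ \emph{solves the limit problem} with datum $U_0$ if $U(t)\in\mc K$ for almost every $t$ and if, for every $\Psi=(\phi,\psi)\in\mc K$ and almost every $t$,
\begin{equation}\label{eq:limit}
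(U(t),\Psi)_{\mc H}+\int_0^t\!\!\int_\Omega\Bigl(\nu\,Du:D\psi+(\curl u-rB)\cdot(u\times\psi)\Bigr)=(U_0,\Psi)_{\mc H}\,.
\end{equation}
\end{defin}

Our main result is the following.

\begin{thm}\label{t:main}
Assume \eqref{eq:B} and \eqref{eq:data}. Let $(\rho_\veps,u_\veps)_\veps$ be an admissible family of weak solutions, and set $r_\veps:=(\rho_\veps-1)/\veps$. Then every sequence $\veps\to0$ has a subsequence along which
\begin{itemize}
\item[(a)] $r_\veps\rightharpoonup r$ weakly-$*$ in $L^\infty_T(H^1)$ and weakly in $L^2_T(H^2)$;
\item[(b)] $\sqrt{\rho_\veps}\,u_\veps\rightharpoonup u$ weakly-$*$ in $L^\infty_T(L^2)$, and $\sqrt{\rho_\veps}\,Du_\veps\rightharpoonup Du$ weakly in $L^2_T(L^2)$;
\item[(c)] if $\tau_\veps\to0$ and $\tau_\veps/\veps\to+\infty$, then for every $T'<T$ and every compact $K\subset\Omega$
$$
\int_0^{T'}\Bigl\|\frac1{\tau_\veps}\int_t^{t+\tau_\veps}(r_\veps,\rho_\veps u_\veps)(s)\,ds-(r,u)(t)\Bigr\|^2_{\mc H(K)}dt\longrightarrow0\,.
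$$
\end{itemize}
The pair $(r,u)$ solves the limit problem with datum $U_0$.
\end{thm}

For $B=0$ the limit problem is the three-dimensional incompressible Navier-Stokes system, so we do not claim uniqueness in general. It holds in the two following situations.

\begin{thm}\label{t:unique}
Assume that one of these conditions is satisfied:
\begin{itemize}
\item[(U1)] $B=\mf c(x^h)\,e^3$, with $\mf c\in L^\infty(\R^2)$ and $\mf c\neq0$ almost everywhere;
\item[(U2)] $B\in W^{1,\infty}(\Omega)$, $\div B=0$ and $\inf_\Omega|B|>0$.
\end{itemize}
Then the limit problem has at most one solution for each $U_0\in\mc H$. Consequently, the convergences of Theorem \ref{t:main} hold for the whole family.
\end{thm}

In case (U1) the limit equation can be written for a stream function. Let $\mc X_{\mf c}$ be the space of all $\theta\in H^1(\R^2)$ such that $\mf c^{-1}\nabla_h^\perp\theta$ belongs to $H^1(\R^2)$ and is divergence-free. Following \cite{F2}, set $\mf D_{\mf c}(\theta):=D_h(\mf c^{-1}\nabla_h^\perp\theta)$. Define the \emph{plateau set} of $\mf c$ by
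\begin{equation}\label{eq:plateau}
\mc P:=\mf c^{-1}(\mc Y)\,,\qquad\mc Y:=\bigl\{y\in\R\ :\ |\{\mf c=y\}|>0\bigr\}\,.
\end{equation}
The set $\mc Y$ is at most countable.

\begin{thm}\label{t:vertical}
In Theorem \ref{t:main}, assume {\rm(U1)} and let the data and solutions be symmetric. Then $r=r(t,x^h)$, the function $q:=(\Id-\Delta_h)r$ takes values in $\mc X_{\mf c}$, and $u=(\mf c^{-1}\nabla_h^\perp q,0)$. For every $\theta\in\mc X_{\mf c}$ and almost every $t$,
\begin{equation}\label{eq:vertical}
\begin{aligned}
&\int_{\R^2}\Bigl(r\,\theta+\frac1{\mf c^2}\nabla_hq\cdot\nabla_h\theta\Bigr)(t)+\nu\int_0^t\!\!\int_{\R^2}\mf D_{\mf c}(q):\mf D_{\mf c}(\theta)\\
&\qquad+\int_0^t\!\!\int_{\mc P}\Bigl(\frac{\curl_hu^h}{\mf c}-r\Bigr)u^h\cdot\nabla_h\theta
=\int_{\R^2}\Bigl(\langle r_0\rangle\,\theta+\frac1{\mf c}\,\langle u_0^h\rangle\cdot\nabla_h^\perp\theta\Bigr)\,.
\end{aligned}
\end{equation}
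In particular, if every level set of $\mf c$ has measure zero, then $r$ solves the linear equation
\begin{equation}\label{eq:linear}
\d_t\Bigl(r-\div_h\bigl(\mf c^{-2}\,\nabla_h(\Id-\Delta_h)r\bigr)\Bigr)+\nu\;{}^t\mf D_{\mf c}\circ\mf D_{\mf c}\bigl((\Id-\Delta_h)r\bigr)=0
\end{equation}
against all test functions in $\mc X_{\mf c}$.
\end{thm}

\begin{rem}
\begin{itemize}
\item Equation \eqref{eq:linear} is the one of \cite{F2}, where it is derived for smooth test functions in the kernel. Condition \eqref{eq:nondeg} implies $\nabla_h\mf c\neq0$ almost everywhere, while the gradient of a Lipschitz function vanishes almost everywhere on each level set. Hence $\mc P=\emptyset$ under the hypotheses of \cite{F2}, and its Theorem 2.8 is a particular case of Theorems \ref{t:main} and \ref{t:vertical}.
\item For $\mf c\equiv1$ one has $\mc P=\R^2$, and \eqref{eq:vertical} is the modified quasi-geostrophic equation of \cite{F1}, \cite{F2}.
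\item A rough $\mf c$ can have a large kernel. If $\mf c$ is any radial function satisfying (U1) and $g\in\mc C_0^\infty(]0,+\infty[)$, then $\theta(x^h)=\int_{|x^h|}^{+\infty}\mf c(s)g(s)\,ds$ belongs to $\mc X_{\mf c}$.
\end{itemize}
\end{rem}

The last statement shows that, in Theorem \ref{t:main}, one can remove neither the time average in (c) nor the condition $\div B=0$. The examples are set in $\Omega$, without the symmetry of Remark \ref{r:slab}.

\begin{prop}\label{p:sharp}
In each of the following cases there are a smooth field $B$ and a smooth datum $(\rho_{0,\veps},u_{0,\veps})=(1,a)$ such that the conclusion holds for every admissible family.
\begin{itemize}
\item[(i)] $B$ satisfies {\rm(U2)}, and no subsequence of $\sqrt{\rho_\veps}\,u_\veps$ converges strongly in $L^2_{loc}(]0,T[\,\times\Omega)$.
\item[(ii)] $B$ has compact support, $\div B\not\equiv0$, and no weak limit point $(r,u)$ solves the limit problem.
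\end{itemize}
\end{prop}

\section{A priori estimates}\label{s:bounds}

In this section we only use that $B$ is bounded.

\subsection{Energy estimates}

The BD entropy estimate of \cite{F2} requires a Lipschitz rotation coefficient. The lower bound $\Pi'\geq1/2$, which is due to the cold pressure, makes this unnecessary. The next proposition motivates Definition \ref{d:weak} and is not used afterwards. Its proof is in Appendix \ref{app:BD}.

\begin{prop}\label{p:BD}
Let $(\rho,u)$ be a regular solution of \eqref{eq:NSK} with datum $(\rho_0,u_0)$, such that $\rho>0$ and $(\rho-1,u)$ decays at infinity. Then \eqref{est:E} holds with equality, and
$$
\frac\nu{\veps^2}\int_0^T\!\!\int_\Omega|\nabla^2\rho|^2\leq E_\veps[\rho_0,u_0+\nu\nabla\log\rho_0]+\nu\,T\,\|B\|^2_{L^\infty}\,E_\veps[\rho_0,u_0]\,.
$$
\end{prop}

From now on $(\rho_\veps,u_\veps)_\veps$ is an admissible family.

\begin{prop}\label{p:bounds}
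The family $(\sqrt{\rho_\veps}\,u_\veps)_\veps$ is bounded in $L^\infty_T(L^2)$, the family $(\sqrt{\rho_\veps}\,Du_\veps)_\veps$ in $L^2_T(L^2)$, and the family $(r_\veps)_\veps$ in $L^\infty_T(H^1)\cap L^2_T(H^2)\cap L^4_T(L^\infty)$.
\end{prop}

\begin{proof}
The bounds on the velocity, on $\nabla r_\veps$ and on $\nabla^2r_\veps$ are \eqref{est:E} and \eqref{est:BD}. By convexity, $\min\{|\rho-1|^2,|\rho-1|\}\leq Ch(\rho)$. Hence $\int\min\{r_\veps^2,|r_\veps|\}\,dx\leq C$, so that $r_\veps$ is bounded in $L^\infty_T(L^1+L^2)$ and $J_1r_\veps$ is bounded in $L^\infty_T(L^2)$. Since $\|r_\veps-J_1r_\veps\|_{L^2}\leq\|\nabla r_\veps\|_{L^2}$, the same holds for $r_\veps$. The $L^4_T(L^\infty)$ bound follows from Agmon's inequality in \eqref{est:sob}.
\end{proof}

\subsection{Additional bounds}

The viscosity degenerates with the density, but the density leaves a neighbourhood of $1$ only during a very short time. We use this to replace $u_\veps$ by a field that is bounded in $L^2_T(H^1)$. Set
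$$
\mc T_\veps:=\bigl\{t\in[0,T]\ :\ \veps\|r_\veps(t)\|_{L^\infty}>1/2\bigr\}\,,\qquad v_\veps:=(1-\one_{\mc T_\veps})\,u_\veps\,,\qquad V_\veps:=\rho_\veps u_\veps\,,
$$
and introduce the tensors
\begin{align*}
S_\veps&:=\nu\rho_\veps Du_\veps-\rho_\veps u_\veps\otimes u_\veps-\nabla r_\veps\otimes\nabla r_\veps\,,\\
S^0_\veps&:=\nu Dv_\veps-v_\veps\otimes v_\veps-\nabla r_\veps\otimes\nabla r_\veps\,.
\end{align*}

\begin{prop}\label{p:good}
The family $U_\veps:=(r_\veps,v_\veps)$ is bounded in $L^\infty_T(\mc H)\cap L^2_T(\mc V)$, and
\begin{equation}\label{est:V-v}
\|V_\veps-v_\veps\|_{L^2_T(L^2)}+\|\sqrt{\rho_\veps}\,u_\veps-v_\veps\|_{L^2_T(L^2)}+\|\sqrt{\rho_\veps}\,Du_\veps-Dv_\veps\|_{L^1_T(L^2)}\leq C\veps\,.
\end{equation}
Moreover $S_\veps=S^0_\veps+S^1_\veps+S^2_\veps$, where
\begin{equation}\label{est:S}
\|S^0_\veps\|_{L^{4/3}_T(L^2)}\leq C\,,\qquad\|S^1_\veps\|_{L^1_T(L^2)}\leq C\veps\,,\qquad\|S^2_\veps\|_{L^1_T(L^1)}\leq C\veps^4\,.
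\end{equation}
\end{prop}

\begin{proof}
Outside $\mc T_\veps$ we have $\rho_\veps\geq1/2$. The first assertion then follows from Proposition \ref{p:bounds} and Korn's inequality \eqref{est:korn}. On $\mc T_\veps$ we have $1+\|\rho_\veps\|_{L^\infty}\leq C\veps^4\|r_\veps\|^4_{L^\infty}$, whence
\begin{equation}\label{est:bad}
\int_{\mc T_\veps}\bigl(1+\|\rho_\veps\|_{L^\infty}\bigr)dt\leq C\veps^4\,.
\end{equation}
Write $V_\veps-v_\veps=\veps r_\veps v_\veps+\one_{\mc T_\veps}\sqrt{\rho_\veps}\,(\sqrt{\rho_\veps}\,u_\veps)$. In $L^2_T(L^2)$, the first term is $O(\veps)$ and the second is $O(\veps^2)$ by \eqref{est:bad}. The other two differences in \eqref{est:V-v} are treated in the same way, using $|\sqrt{\rho_\veps}-1|\leq\veps|r_\veps|$.

By \eqref{est:sob}, $v_\veps$ and $\nabla r_\veps$ are bounded in $L^{8/3}_T(L^4)$. So each term of $S^0_\veps$ is bounded in $L^{4/3}_T(L^2)$. We take
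$$
S^1_\veps:=\veps r_\veps\,(\nu Dv_\veps-v_\veps\otimes v_\veps)+\nu\,\one_{\mc T_\veps}\rho_\veps Du_\veps\,,\qquad S^2_\veps:=-\one_{\mc T_\veps}\rho_\veps u_\veps\otimes u_\veps\,.
$$
Their estimates follow from the $L^4_T(L^\infty)$ bound on $r_\veps$ and from \eqref{est:bad}.
\end{proof}

\section{The singular perturbation problem}\label{s:singular}

We now prove the results of Section \ref{s:results}. We fix a subsequence along which $U_\veps$ converges to some $U=(r,u)$, weakly-$*$ in $L^\infty_T(\mc H)$ and weakly in $L^2_T(\mc V)$. Points (a) and (b) of Theorem \ref{t:main} follow from Proposition \ref{p:bounds} and \eqref{est:V-v}. The condition $\div B=0$ is not used before Paragraph \ref{sss:identity}.

\subsection{Study of the singular perturbation operator}

Since $r\nabla\Delta r=\nabla(r\Delta r+|\nabla r|^2/2)-\div(\nabla r\otimes\nabla r)$, equations \eqref{eq:NSK} are equivalent to the wave system
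\begin{equation}\label{eq:wave}
\begin{cases}
\veps\,\d_tr_\veps+\div V_\veps=0\\[0.5ex]
\veps\,\d_tV_\veps+B\times V_\veps+\nabla\Lambda r_\veps=\veps f_\veps\,,
\end{cases}
\end{equation}
where $f_\veps:=\div S_\veps+\nabla\pi_\veps$ and
$$
\pi_\veps:=r_\veps\Delta r_\veps+\frac12|\nabla r_\veps|^2-\frac{\Pi(\rho_\veps)-\Pi(1)-(\rho_\veps-1)}{\veps^2}\,.
$$
The last numerator equals $(\g-1)h(\rho_\veps)-(\g_c+1)h_c(\rho_\veps)$, so $\pi_\veps$ is bounded in $L^2_T(L^1)$. Writing $\rho Du=\sqrt\rho Du+(\sqrt\rho-1)\sqrt\rho Du$, we see that $S_\veps$ is bounded in $L^2_T(L^2+L^1)$. As $L^1\hookrightarrow H^{-2}$,
\begin{equation}\label{est:f}
\|f_\veps\|_{L^2_T(H^{-3})}\leq C\,.
\end{equation}
In particular, for fixed $\veps$ we have $\d_tr_\veps\in L^2_T(H^{-1})$ and $\d_tV_\veps\in L^2_T(H^{-3})$. The two equations can therefore be tested on functions in $H^1$ and $H^3$ respectively.

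Let $\mc D:=\mc C^\infty_0(\Omega;\R\times\R^3)$. For $\Phi=(\phi,\psi)\in\mc D$ we have $\mc A\Phi\in\mc H$. For $Z=(\sigma,z)\in\mc H$, integration by parts gives
\begin{equation}\label{eq:skew}
(Z,\mc A\Phi)_{\mc H}=-\langle\Lambda\div z,\phi\rangle-\langle B\times z+\nabla\Lambda\sigma,\psi\rangle\,.
\end{equation}
Since $\Lambda$ is injective on $L^2$, an element of $\mc V$ belongs to $\mc K$ if and only if it is orthogonal in $\mc H$ to $\mc A(\mc D)$. With $Y_\veps:=(r_\veps,V_\veps)$, relations \eqref{eq:wave} and \eqref{eq:skew} yield
\begin{equation}\label{eq:wave-weak}
(Y_\veps,\mc A\Phi)_{\mc H}=\veps\,\frac d{dt}(Y_\veps,\Phi)_{\mc H}-\veps\,\langle f_\veps,\psi\rangle\,.
\end{equation}
The right-hand side tends to $0$ in $\mc D'(]0,T[)$, and $Y_\veps-U_\veps\to0$ in $L^2_T(\mc H)$. It follows that $U(t)\in\mc K$ for almost every $t$.

We have no information on the action of the orthogonal projection onto $\ker\mc A$ in Sobolev spaces. We use instead the following inequality of Ehrling type.

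\begin{lemma}\label{l:ehrling}
Let $K\subset\Omega$ be compact and $\eta>0$. There exist $n\geq1$ and $\Theta_1,\dots,\Theta_n\in\mc K\cup\mc A(\mc D)$ such that
$$
\|Z\|_{\mc H(K)}\leq\eta\,\|Z\|_{\mc V}+n\sum_{j=1}^n\bigl|(Z,\Theta_j)_{\mc H}\bigr|\qquad\mbox{for all }Z\in\mc V\,.
$$
\end{lemma}

\begin{proof}
Choose a sequence $(\Theta_j)_j$ in $\mc K\cup\mc A(\mc D)$ which is dense in this set for the norm of $\mc H$. Suppose that for each $n$ the inequality fails at some $Z_n$, with $\|Z_n\|_{\mc V}=1$. Then $\|Z_n\|_{\mc H(K)}\geq\eta$, and $(Z_n,\Theta_j)_{\mc H}\to0$ for each $j$. Let $Z$ be a weak limit point in $\mc V$. By Rellich's theorem $\|Z\|_{\mc H(K)}\geq\eta$. But $Z$ is orthogonal to $\mc A(\mc D)$, so $Z\in\mc K$, and $Z$ is also orthogonal to $\mc K$. Hence $Z=0$, a contradiction.
\end{proof}

\subsection{Passing to the limit in the weak formulation}

The convective and capillarity terms will be handled together. For $Z=(\sigma,z)$ and $Z'=(\sigma',z')$, we define the symmetric bilinear form
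$$
Q_\psi(Z;Z'):=\int_\Omega\bigl(z\otimes z'+\nabla\sigma\otimes\nabla\sigma'\bigr):D\psi\,dx\,,\qquad Q_\psi(Z):=Q_\psi(Z;Z)\,.
$$
It satisfies
\begin{equation}\label{est:Q}
|Q_\psi(Z;Z')|\leq\|D\psi\|_{L^2}\|(\nabla\sigma,z)\|_{L^4}\|(\nabla\sigma',z')\|_{L^4}\leq C\|D\psi\|_{L^2}\|Z\|_{\mc V}\|Z'\|_{\mc V}\,.
\end{equation}

\subsubsection{Test functions in the kernel}

If $(\phi,\psi)\in\mc K$, then $\nabla\Lambda\phi=-B\times\psi$. Therefore
\begin{equation}\label{eq:kernel}
\div\psi=0\,,\qquad\curl(B\times\psi)=0\,,\qquad\|\nabla\phi\|_{H^2}\leq C\|\psi\|_{L^2}\,.
\end{equation}
The field $\psi$ is only in $H^1$, and mollifying it takes us out of the kernel. The bounds \eqref{est:S} allow us to mollify at a scale much smaller than $\veps$, which makes this error negligible.

\begin{prop}\label{p:test}
Let $\Psi=(\phi,\psi)\in\mc K$. Then
\begin{equation}\label{eq:test}
(U_\veps(t),\Psi)_{\mc H}+\nu\int_0^t\!\!\int_\Omega Dv_\veps:D\psi=(U_0,\Psi)_{\mc H}+\int_0^tQ_\psi(U_\veps)+R_\veps(t)\,,
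\end{equation}
where $R_\veps\to0$ in $L^2([0,T])$. Moreover, $(U_\veps,\Psi)_{\mc H}\to(U,\Psi)_{\mc H}$ strongly in $L^2([0,T])$.
\end{prop}

\begin{proof}
Let $\psi_\veps:=J_{\veps^2}\psi$. This field is divergence-free and tends to $\psi$ in $H^1$. By \eqref{est:moll},
$$
\|\psi_\veps-\psi\|_{L^2}\leq C\veps^2\,,\qquad\|\nabla\psi_\veps\|_{L^\infty}\leq C\veps^{-3}\,.
$$
Set $y_\veps:=\int_\Omega(r_\veps\Lambda\phi+V_\veps\cdot\psi_\veps)\,dx$. We test \eqref{eq:wave} on $\Lambda\phi\in H^1$ and $\psi_\veps\in H^3$. Using $\nabla\Lambda\phi=-B\times\psi$, we find
$$
y_\veps'=\frac1\veps\int_\Omega V_\veps\cdot\bigl(B\times(\psi_\veps-\psi)\bigr)-\int_\Omega S_\veps:\nabla\psi_\veps\,.
$$
The first term is $O(\veps)$ in $L^1([0,T])$. By \eqref{est:S}, so are the contributions of $S^1_\veps$ and $S^2_\veps$. Hence, uniformly in $t$,
$$
y_\veps(t)=y_\veps(0)-\int_0^t\!\!\int_\Omega S^0_\veps:\nabla\psi+o(1)\,.
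$$
Now $y_\veps(0)\to(U_0,\Psi)_{\mc H}$ by \eqref{eq:data}, and $y_\veps-(U_\veps,\Psi)_{\mc H}\to0$ in $L^2([0,T])$ by \eqref{est:V-v}. This proves \eqref{eq:test}. The double integral above is bounded in $\mc C^{1/4}([0,T])$, again by \eqref{est:S}. By Ascoli's theorem, $(U_\veps,\Psi)_{\mc H}$ is relatively compact in $L^2([0,T])$, and its weak limit is $(U,\Psi)_{\mc H}$.
\end{proof}

\subsubsection{The time averages}

Fix $T'<T$. For $N\geq1$ with $\veps N\leq T-T'$, and for $t\in[0,T']$, set
$$
\mc M_Ng(t):=\frac1N\int_0^Ng(t+\veps s)\,ds\,,\qquad\mc I_Ng(t):=-\int_0^N\Bigl(1-\frac sN\Bigr)g(t+\veps s)\,ds\,.
$$
These operators map $L^2_T(X)$ to $L^2_{T'}(X)$, with norms at most $1$ and $N$ respectively. They commute with $\d_t$ and with linear operators acting on $x$ only. An integration by parts in $s$ gives
\begin{equation}\label{eq:MI}
\veps\,\d_t\mc I_Ng=g-\mc M_Ng\,.
\end{equation}

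\begin{prop}\label{p:slow}
If $N_\veps\to+\infty$ and $\veps N_\veps\to0$, then $\|\mc M_{N_\veps}U_\veps-U\|_{\mc H(K)}\to0$ in $L^2([0,T'])$ for every compact $K\subset\Omega$.
\end{prop}

\begin{proof}
The difference $Z_\veps:=\mc M_{N_\veps}U_\veps-U$ is bounded in $L^2_{T'}(\mc V)$. By Lemma \ref{l:ehrling}, it is enough to show that $(Z_\veps,\Theta)_{\mc H}\to0$ in $L^2([0,T'])$ for each $\Theta\in\mc K\cup\mc A(\mc D)$.

For $\Theta\in\mc K$, this follows from Proposition \ref{p:test} and the continuity of translations in $L^2$, because $\veps N_\veps\to0$. For $\Theta=\mc A\Phi$ with $\Phi=(\phi,\psi)\in\mc D$, we have $(U,\Theta)_{\mc H}=0$. Averaging \eqref{eq:wave-weak}, we get
$$
(\mc M_{N_\veps}Y_\veps(t),\Theta)_{\mc H}=\frac1{N_\veps}\bigl(Y_\veps(t+\veps N_\veps)-Y_\veps(t),\Phi\bigr)_{\mc H}-\veps\,\langle\mc M_{N_\veps}f_\veps(t),\psi\rangle\,.
$$
This is $O(N_\veps^{-1}+\veps)$ in $L^2([0,T'])$, and \eqref{est:V-v} allows us to replace $Y_\veps$ by $U_\veps$.
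\end{proof}

With $N_\veps=\tau_\veps/\veps$, this proposition and \eqref{est:V-v} give point (c) of Theorem \ref{t:main}.

\subsubsection{The pseudomomentum identity}\label{sss:identity}

In this paragraph $\psi\in H^1$ satisfies $\div\psi=0$ and $\curl(B\times\psi)=0$. We set
$$
L_\psi X:=\psi\cdot\nabla X-X\cdot\nabla\psi\,.
$$
This operator is bounded from $H^4$ to $L^2$. Since $\div\psi=0$, for $X\in H^4$ and $p\in H^3$ we have
\begin{gather}
\div L_\psi X=\psi\cdot\nabla\div X\,,\qquad\int_\Omega X\cdot L_\psi X=-\int_\Omega X\otimes X:D\psi\,,\label{eq:L}\\
\int_\Omega\Lambda p\;\psi\cdot\nabla p=\int_\Omega\nabla p\otimes\nabla p:D\psi\,.\label{eq:cap}
\end{gather}
The next lemma is the only step in the proof of Theorem \ref{t:main} that uses $\div B=0$. It is a weak form of the fact that the flow of $\psi$ preserves $B$.

\begin{lemma}\label{l:sym}
The bilinear form $\beta(X,Y):=\int_\Omega(B\times X)\cdot L_\psi Y\,dx$ is symmetric on $H^4(\Omega;\R^3)$.
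\end{lemma}

\begin{proof}
We have
$$
\beta(X,Y)-\beta(Y,X)=\int_\Omega B\cdot\bigl(L_\psi X\times Y+X\times L_\psi Y\bigr)\,.
$$
Any $3\times3$ matrix $A$ with zero trace satisfies $AX\times Y+X\times AY=-{}^t\!A\,(X\times Y)$. We apply this to $A_{ij}=\d_j\psi^i$. With $Z:=X\times Y$, we obtain
$$
L_\psi X\times Y+X\times L_\psi Y=\psi\cdot\nabla Z+\sum_jZ^j\nabla\psi^j=\nabla(\psi\cdot Z)-\psi\times\curl Z\,.
$$
Therefore
$$
\beta(X,Y)-\beta(Y,X)=\int_\Omega B\cdot\nabla(\psi\cdot Z)-\int_\Omega(B\times\psi)\cdot\curl Z\,.
$$
The first integral vanishes by \eqref{eq:B}, because $\psi\cdot Z\in W^{1,1}(\Omega)$. The second vanishes because $B\times\psi\in L^2$ is curl-free and $Z\in H^1$.
\end{proof}

\begin{prop}\label{p:identity}
Let $\xi\in H^2(]0,T'[\,;H^4(\Omega;\R^3))$, and define
$$
W:=\veps\,\d_t\xi\,,\qquad p:=-\div\xi\,,\qquad G:=\veps\,\d_tW+B\times W+\nabla\Lambda p\,.
$$
Then, for almost every $t$,
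\begin{equation}\label{eq:identity}
Q_\psi(p,W)=-\,\veps\,\frac d{dt}\int_\Omega\Bigl(W+\frac12\,B\times\xi\Bigr)\cdot L_\psi\xi+\int_\Omega G\cdot L_\psi\xi\,.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{l:sym}, $\veps\frac d{dt}\beta(\xi,\xi)=2\beta(W,\xi)$. Hence
\begin{align*}
\veps\,\frac d{dt}\int_\Omega\Bigl(W+\frac12\,B\times\xi\Bigr)\cdot L_\psi\xi
&=\int_\Omega(\veps\,\d_tW+B\times W)\cdot L_\psi\xi+\int_\Omega W\cdot L_\psi W\\
&=\int_\Omega G\cdot L_\psi\xi-\int_\Omega\nabla\Lambda p\cdot L_\psi\xi-\int_\Omega W\otimes W:D\psi\,.
\end{align*}
By \eqref{eq:L} we have $\div L_\psi\xi=-\psi\cdot\nabla p$. So \eqref{eq:cap} gives $\int\nabla\Lambda p\cdot L_\psi\xi=\int\nabla p\otimes\nabla p:D\psi$, and \eqref{eq:identity} follows.
\end{proof}

\subsubsection{The convective and capillarity terms}

We first show that the oscillating part of the solution gives no contribution.

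\begin{prop}\label{p:fast}
Let $(\phi,\psi)\in\mc K$ and $\chi\in\mc C_0^\infty(]0,T'[)$. For each fixed $N\geq1$,
$$
\lim_{\veps\to0}\int_0^{T'}\chi\;Q_\psi(U_\veps-\mc M_NU_\veps)\,dt=0\,.
$$
\end{prop}

\begin{proof}
Write $\widetilde g:=g-\mc M_Ng$. Fix $\delta\in\,]0,1]$ and take $\xi:=J_\delta\mc I_NV_\veps$. By \eqref{eq:MI} and \eqref{eq:wave}, this field has the regularity required in Proposition \ref{p:identity}, and
$$
W=J_\delta\widetilde V_\veps\,,\qquad p=J_\delta\widetilde r_\veps\,,\qquad G=\veps\,J_\delta\widetilde f_\veps+\mc C_\delta\widetilde V_\veps\,,
$$
where
\begin{equation}\label{eq:comm}
\mc C_\delta w:=B\times J_\delta w-J_\delta(B\times w)\,.
\end{equation}
We multiply \eqref{eq:identity} by $\chi$ and integrate in time:
\begin{align*}
\int\chi\;Q_\psi(p,W)\,dt&=\veps\iint\Bigl(\chi'\,\bigl(W+\tfrac12B\times\xi\bigr)+\chi\,J_\delta\widetilde f_\veps\Bigr)\cdot L_\psi\xi\\
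&\qquad+\iint\chi\;\mc C_\delta\widetilde V_\veps\cdot L_\psi\bigl(J_\delta\mc I_NV_\veps\bigr)\,.
\end{align*}
For fixed $\delta$ and $N$, the fields $W$, $\xi$, $L_\psi\xi$ and $J_\delta\widetilde f_\veps$ are bounded in $L^2_{T'}(L^2)$, by Proposition \ref{p:good} and \eqref{est:f}. So the first term on the right is $O(\veps)$. In the other two terms we replace $V_\veps$ by $v_\veps$. By \eqref{est:V-v} the error is again $O(\veps)$, because $\mc C_\delta$ is bounded on $L^2$ and $J_\delta$ maps $L^2$ to $H^4$. Thus
$$
\int\chi\;Q_\psi(J_\delta\widetilde U_\veps)\,dt=\iint\chi\;\mc C_\delta\widetilde v_\veps\cdot L_\psi\bigl(J_\delta\mc I_Nv_\veps\bigr)+O(\veps)\,,
$$
where the implicit constant depends on $\delta$ and $N$.

In $L^2_{T'}(H^1)$, the norms of $\widetilde v_\veps$ and $J_\delta\mc I_Nv_\veps$ are at most $C$ and $CN$, uniformly in $\veps$ and $\delta$. By Lemma \ref{l:comm}, the double integral is then at most $CN\omega(\delta)$ in absolute value, where $\omega(\delta)\to0$ as $\delta\to0$. By \eqref{est:Q} and \eqref{est:moll}, we also have
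$$
\bigl|Q_\psi(\widetilde U_\veps)-Q_\psi(J_\delta\widetilde U_\veps)\bigr|\leq C\delta^{1/4}\|\widetilde U_\veps\|^2_{\mc V}\,.
$$
We conclude that
$$
\limsup_{\veps\to0}\Bigl|\int\chi\;Q_\psi(\widetilde U_\veps)\,dt\Bigr|\leq C\bigl(N\omega(\delta)+\delta^{1/4}\bigr)\,,
$$
and we let $\delta\to0$.
\end{proof}

\begin{prop}\label{p:Q}
For every $(\phi,\psi)\in\mc K$, we have $Q_\psi(U_\veps)\rightharpoonup Q_\psi(U)$ weakly in $L^{4/3}([0,T])$.
\end{prop}

\begin{proof}
The family is bounded in $L^{4/3}([0,T])$, since $(\nabla r_\veps,v_\veps)$ is bounded in $L^{8/3}_T(L^4)$. So it is enough to test it on $\chi\in\mc C_0^\infty(]0,T'[)$, with $T'<T$. By Proposition \ref{p:fast} and a diagonal argument, we can choose $N_\veps\to+\infty$ so slowly that $\veps N_\veps\to0$ and
$$
\int\chi\;Q_\psi(U_\veps-\overline U_\veps)\,dt\longrightarrow0\,,\qquad\mbox{where }\ \overline U_\veps:=\mc M_{N_\veps}U_\veps\,.
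$$
By bilinearity,
$$
Q_\psi(U_\veps)=Q_\psi(U_\veps-\overline U_\veps)+Q_\psi\bigl(\overline U_\veps\,;2U_\veps-\overline U_\veps\bigr)\,.
$$
Both arguments of the last term are bounded in $L^2_{T'}(\mc V)$. By Proposition \ref{p:slow}, the first converges to $U$ strongly in $L^2_{T'}(\mc H(K))$ for every compact $K$, and the second converges weakly to $U$. If $D\psi$ is replaced by a bounded matrix field with compact support, we can therefore pass to the limit in this term. By the estimate \eqref{est:Q}, the error made in such a replacement is controlled, uniformly in $\veps$, by the $L^2$ distance between the two fields. Hence $\int\chi\,Q_\psi(U_\veps)\,dt\to\int\chi\,Q_\psi(U)\,dt$.
\end{proof}

\subsubsection{The limit equation}

We can now pass to the weak limit in \eqref{eq:test}. For every $\Psi\in\mc K$ and almost every $t$,
\begin{equation}\label{eq:limitQ}
(U(t),\Psi)_{\mc H}+\nu\int_0^t\!\!\int_\Omega Du:D\psi=(U_0,\Psi)_{\mc H}+\int_0^tQ_\psi(U)\,.
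\end{equation}
It remains to compute $Q_\psi$ on $\mc K$. Since $u$ and $\psi$ are divergence-free,
$$
\int_\Omega u\otimes u:D\psi=-\int_\Omega(\curl u\times u)\cdot\psi\,.
$$
By \eqref{eq:kernel} we have $r\in H^3$. Then \eqref{eq:cap} and $\nabla\Lambda r=-B\times u$ give
$$
\int_\Omega\nabla r\otimes\nabla r:D\psi=-\int_\Omega r\,\psi\cdot\nabla\Lambda r=\int_\Omega r\,(B\times u)\cdot\psi\,.
$$
Adding the two relations, we find
\begin{equation}\label{eq:QK}
Q_\psi(U)=-\int_\Omega(\curl u-rB)\cdot(u\times\psi)\qquad\mbox{for }U,\Psi\in\mc K\,.
\end{equation}
So \eqref{eq:limitQ} is \eqref{eq:limit}, and Theorem \ref{t:main} is proved.

\subsection{Study of the limit problem}

\subsubsection{Uniqueness}

Under (U1), the kernel is explicit. Let $(\phi,\psi)\in\mc K$. The third component of $B\times\psi+\nabla\Lambda\phi=0$ gives $\d_3\phi=0$, and the first two give $\mf c\,\psi^h=\nabla_h^\perp\Lambda\phi$. As $\mf c\neq0$ almost everywhere, $\psi^h$ does not depend on $x^3$. Neither does $\d_3\psi^3=-\div_h\psi^h$, which then vanishes by periodicity. Thus
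\begin{equation}\label{eq:Kvert}
\mc K=\Bigl\{\bigl((\Id-\Delta_h)^{-1}\theta\,,\ (\mf c^{-1}\nabla_h^\perp\theta,\psi^3)\bigr)\ :\ \theta\in\mc X_{\mf c}\,,\ \psi^3\in H^1(\R^2)\Bigr\}\,,
\end{equation}
the reverse inclusion being immediate. Under (U2) we have no such description, but the elements of $\mc K$ still satisfy the two-dimensional Ladyzhenskaya inequality.

\begin{lemma}\label{l:lady}
Under {\rm(U1)} or {\rm(U2)}, every $(\phi,\psi)\in\mc K$ satisfies $\|\psi\|^2_{L^4}\leq C\|\psi\|_{L^2}\|\psi\|_{H^1}$.
\end{lemma}

\begin{proof}
Under (U1) this follows from \eqref{eq:Kvert} and \eqref{est:lady}.

Assume (U2). Then \eqref{eq:kernel} gives $B\cdot\nabla\psi=\psi\cdot\nabla B$. Let $b_0:=\inf|B|$, and fix $R\leq1/4$ with $4R\|\nabla B\|_{L^\infty}\leq b_0$. Let $x_0\in\Omega$ and $e:=B(x_0)/|B(x_0)|$. We identify the ball $\mc O$ of centre $x_0$ and radius $2R$ with a ball of $\R^3$. On $\mc O$ we have $B\cdot e\geq b_0/2$. Take $\zeta\in\mc C_0^\infty(\mc O)$ equal to $1$ on the concentric ball of radius $R$, with bounds independent of $x_0$. The function
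$$
\div\bigl(|\zeta\psi|^2B\bigr)=2\zeta\,(B\cdot\nabla\zeta)\,|\psi|^2+2\zeta^2\,\psi\cdot(\psi\cdot\nabla B)
$$
has $L^1$ norm at most $C\|\psi\|^2_{L^2}$. Integrating it over the half-space $\{x\cdot e<s\}$, we get
$$
\int_{\{x\cdot e=s\}}|\zeta\psi|^2\leq C\|\psi\|^2_{L^2}\qquad\mbox{for almost every }s\,.
$$
We apply \eqref{est:lady} to $\zeta\psi$ on each plane $\{x\cdot e=s\}$ and integrate in $s$. This gives
$$
\int|\zeta\psi|^4\leq C\|\psi\|^2_{L^2(\Omega)}\|\psi\|^2_{H^1(\mc O)}\,.
$$
It remains to sum over a covering of $\Omega$ by balls of radius $R$ whose doubles have bounded overlap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unique}]
The space $\mc K$ is closed in $\mc V$. Let $\mc H_0$ be its closure in $\mc H$, so that $\mc K\subset\mc H_0\subset\mc K'$. By \eqref{eq:kernel}, \eqref{est:korn} and Lemma \ref{l:lady}, every $Z=(\sigma,z)\in\mc K$ satisfies
\begin{equation}\label{est:onK}
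\|Z\|_{\mc V}\leq C\bigl(\|Z\|_{\mc H}+\|Dz\|_{L^2}\bigr)\,,\qquad\|(\nabla\sigma,z)\|^2_{L^4}\leq C\|Z\|_{\mc H}\|Z\|_{\mc V}\,.
\end{equation}
So any solution $U$ of the limit problem has $(\nabla r,u)\in L^4_T(L^4)$. By \eqref{eq:QK} and \eqref{est:Q}, it follows that $\d_tU\in L^2_T(\mc K')$.

Let $U_1,U_2$ be two solutions with the same datum, and $Z=(\sigma,z):=U_1-U_2$. By the Lions--Magenes lemma (Appendix \ref{app:tools}), $Z\in\mc C([0,T];\mc H_0)$, and we may test its equation on $Z$ itself. By \eqref{eq:limit}, $Z(0)=0$. Since $u_1\times z=u_2\times z$, we get
\begin{align*}
\frac12\frac d{dt}\|Z\|^2_{\mc H}+\nu\|Dz\|^2_{L^2}&=-\int_\Omega(\curl z-\sigma B)\cdot(u_2\times z)\\
&\leq C\|u_2\|_{L^4}\|Z\|_{\mc V}^{3/2}\|Z\|_{\mc H}^{1/2}\\
&\leq\nu\|Dz\|^2_{L^2}+C\bigl(1+\|u_2\|^4_{L^4}\bigr)\|Z\|^2_{\mc H}\,,
\end{align*}
where we used \eqref{est:onK} and Young's inequality. Gronwall's lemma gives $Z=0$.
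\end{proof}

\subsubsection{Vertical rotation vectors}

\begin{proof}[Proof of Theorem \ref{t:vertical}]
The form of $r$ and $u^h$ is given by \eqref{eq:Kvert}. The component $u^3$ is odd in $x^3$ and independent of it, so $u^3=0$. Given $\theta\in\mc X_{\mf c}$, we use in \eqref{eq:limit} the corresponding element of \eqref{eq:Kvert} with $\psi^3=0$. After division by $|\T^1|$, the linear terms are those of \eqref{eq:vertical}, and the non-linear term is
$$
\int_0^t\!\!\int_{\R^2}\bigl(\curl_hu^h-\mf c\,r\bigr)\,(u^h)^\perp\cdot\psi^h\,,\qquad\mbox{with }\ (u^h)^\perp\cdot\psi^h=\frac1{\mf c}\,u^h\cdot\nabla_h\theta\,.
$$
For almost every time, the four fields $u^h$, $\psi^h$, $\mf c\,u^h=\nabla_h^\perp q$ and $\mf c\,\psi^h=\nabla_h^\perp\theta$ are divergence-free. By Lemma \ref{l:plateau}, $(u^h)^\perp\cdot\psi^h=0$ almost everywhere outside $\mc P$. This proves \eqref{eq:vertical}.
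\end{proof}

\subsection{Two examples}

Both parts of Proposition \ref{p:sharp} use a wave which does not propagate.

\begin{lemma}\label{l:trap}
Let $B\in L^\infty$, and let $a,b\in H^3(\Omega;\R^3)$ be divergence-free fields with $B\times a=-b$ and $B\times b=a$. Set $W_\veps(t):=a\cos(t/\veps)+b\sin(t/\veps)$. Then $|W_\veps|=|a|$ pointwise, and any admissible family with datum $(1,a)$ satisfies, for almost every $t$,
\begin{equation}\label{est:trap}
\|\sqrt{\rho_\veps}\,u_\veps(t)-W_\veps(t)\|^2_{L^2}+\|\nabla r_\veps(t)\|^2_{L^2}\leq C\bigl(\sqrt t+\veps\bigr)\,.
\end{equation}
Any weak limit point satisfies $\|u(t)\|^2_{L^2}+\|\nabla r(t)\|^2_{L^2}\leq C\sqrt t$.
\end{lemma}

\begin{proof}
The hypotheses give $a\cdot b=0$, $|a|=|b|$ and $\veps\,\d_tW_\veps+B\times W_\veps=0$. Testing the second equation of \eqref{eq:wave} on $W_\veps$ and using \eqref{est:f}, we find
$$
\int_\Omega V_\veps(t)\cdot W_\veps(t)=\|a\|^2_{L^2}+\int_0^t\langle f_\veps,W_\veps\rangle\geq\|a\|^2_{L^2}-C\sqrt t\,.
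$$
The difference $V_\veps-\sqrt{\rho_\veps}\,u_\veps$ is $O(\veps)$ in $L^\infty_T(L^1)$, and $W_\veps$ is bounded. By \eqref{est:E}, we have $\|\sqrt{\rho_\veps}\,u_\veps\|^2_{L^2}+\|\nabla r_\veps\|^2_{L^2}\leq\|a\|^2_{L^2}$. Expanding the square gives \eqref{est:trap}. The last assertion follows by lower semicontinuity, since $W_\veps\rightharpoonup0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sharp}]
(i) Let $z:=x^1+ix^2$, and define $B$ and the real fields $a,b$ by
$$
B:=\frac{(2x^2,\,-2x^1,\,1-|z|^2)}{1+|z|^2}\,,\qquad a-ib:=\Bigl(\nabla_h^\perp\frac z{1+|z|^2}\,,\ \frac{2z}{(1+|z|^2)^2}\Bigr)\,.
$$
These fields are divergence-free, $B$ is Lipschitz with $|B|=1$, and $a,b\in H^3$. In polar coordinates $z=\varrho\,e^{i\vartheta}$,
$$
a-ib=\frac{e^{i\vartheta}}{1+\varrho^2}\,(\mathbf t-i\,e_\varrho)\,,\qquad B=e_\varrho\times\mathbf t\,,\qquad\mathbf t:=\frac{(1-\varrho^2)\,e_\vartheta+2\varrho\,e^3}{1+\varrho^2}\,.
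$$
The frame $(e_\varrho,\mathbf t,B)$ is orthonormal and direct. So $B\times(a-ib)=-i(a-ib)$, and Lemma \ref{l:trap} applies. Take a compact $K$ with $\|a\|_{L^2(K)}>0$. For small $t$ and $\veps$, the norm $\|\sqrt{\rho_\veps}\,u_\veps(t)\|_{L^2(K)}$ is close to $\|a\|_{L^2(K)}$, whereas $\|u(t)\|_{L^2(K)}$ is close to $0$. This excludes strong convergence.

(ii) Let $\Gamma\subset\R^2$ be an ellipse which is not a circle, parametrized counterclockwise by arclength $s$. Let $k(s)>0$ be its curvature and $n(s)$ its outer normal. Outside $\Gamma$ we use the coordinates $x^h=\Gamma(s)+y\,n(s)$, with $y>0$. We have
$$
\nabla_hy=n\,,\qquad\nabla_hs=\frac{n^\perp}{1+ky}\,,\qquad dx^h=(1+ky)\,ds\,dy\,.
$$
We view planar vectors as horizontal vectors of $\R^3$. Take a non-zero $\alpha\in\mc C_0^\infty(]2,3[)$, a function $\zeta_1\in\mc C_0^\infty(]1,4[)$ equal to $1$ on $[2,3]$, and a function $\zeta_2\in\mc C_0^\infty(]0,5[)$ equal to $1$ on $[1,4]$. For a smooth periodic $g(s)$, to be chosen, set
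$$
B:=\zeta_1(y)\,n\,,\quad a:=\alpha(y)\,e^3\,,\quad b:=\alpha(y)\,n^\perp\,,\quad\psi:=-\nabla_h^\perp\bigl(\zeta_2(y)\,g(s)\bigr)\,,
$$
all extended by zero. The hypotheses of Lemma \ref{l:trap} are satisfied. On the support of $B$ we have $\psi=g'(s)\,n/(1+ky)$. Hence $B\times\psi=0$ and $\Psi:=(0,\psi)\in\mc K$.

As $\veps\to0$, the tensor $W_\veps\otimes W_\veps$ converges weakly to $(a\otimes a+b\otimes b)/2=\alpha^2(\Id-n\otimes n)/2$. So $Q_\psi(0,W_\veps)$ converges weakly to the constant
$$
m:=-\frac12\int_\Omega\alpha^2\,\d_y\Bigl(\frac{g'}{1+ky}\Bigr)dx=\int_\Gamma g'(s)\,\Xi(s)\,ds\,,\qquad\Xi(s):=\int_2^3\frac{k(s)\,\alpha(y)^2}{1+k(s)y}\,dy\,.
$$
The last integrand is strictly increasing in $k$ where $\alpha\neq0$, so $\Xi$ is not constant. We choose $g'$ equal to $\Xi$ minus its mean. Then $m>0$.

Let $U$ be a weak limit point. Along a further subsequence, $Q_\psi(U_\veps)$ has a weak limit $\ell$ in $L^{4/3}([0,T])$. Since $D\psi$ is bounded, \eqref{est:V-v} and Lemma \ref{l:trap} give
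$$
|\ell(t)-m|\leq Ct^{1/4}\qquad\mbox{and}\qquad|Q_\psi(U(t))|\leq C\sqrt t
$$
for almost every $t$. Neither \eqref{eq:test} nor \eqref{eq:QK} uses $\div B=0$. If $U$ solved the limit problem, these two relations would give $\ell=Q_\psi(U)$ almost everywhere. This is false for small $t$.
\end{proof}

\subsection{Final remarks}

\begin{itemize}
\item The proof of Theorem \ref{t:main} also applies to the incompressible model of \cite{GSR} in $\Omega$, with any $B$ satisfying \eqref{eq:B}. Let $\mathbb P$ be the Leray projector and let $u_\veps$ be Leray solutions. One takes $r_\veps=0$ and $V_\veps=v_\veps=u_\veps$, restricts $\mc H$ and $\mc V$ to divergence-free fields, replaces $\mc D$ by $\mathbb PH^3$, and sets $\mc A:=\mathbb P(B\times\cdot\,)$. The elements of the kernel still satisfy $\curl(B\times\psi)=0$. In Proposition \ref{p:fast}, the pressure adds a gradient to $G$, which is orthogonal to $L_\psi\xi$ because $\div\xi=0$. So every weak limit point lies in the kernel, and satisfies the Navier-Stokes equations against all $H^1$ elements of the kernel.
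\item We have not treated vanishing capillarity, for which the estimate \eqref{est:bad} deteriorates. Also, Lemma \ref{l:ehrling} is proved by contradiction, so the method gives no rate of convergence.
\end{itemize}

\appendix
\section{Appendix}

\subsection{Analysis toolbox}\label{app:tools}

The Sobolev, interpolation and Agmon inequalities of $\R^3$ hold on $\Omega$, by localization in $x^3$:
\begin{equation}\label{est:sob}
\|f\|_{L^6}\leq C\|f\|_{H^1}\,,\quad\|f\|_{L^4}\leq C\|f\|_{L^2}^{1/4}\|f\|_{H^1}^{3/4}\,,\quad\|f\|^2_{L^\infty}\leq C\|f\|_{H^1}\|f\|_{H^2}\,.
\end{equation}
If $v$ and $Dv$ belong to $L^2(\Omega)$, the Fourier transform gives Korn's inequality
\begin{equation}\label{est:korn}
\|\nabla v\|^2_{L^2}\leq2\|Dv\|^2_{L^2}\,.
\end{equation}
On $\R^2$ we have Ladyzhenskaya's inequality
\begin{equation}\label{est:lady}
\|f\|^4_{L^4(\R^2)}\leq C\|f\|^2_{L^2(\R^2)}\|\nabla f\|^2_{L^2(\R^2)}\,.
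\end{equation}

Fix a smooth, even function $\kappa\geq0$ of integral $1$, supported in the unit ball. For $0<\delta\leq1$, set $J_\delta f(x):=\int\kappa(y)f(x-\delta y)\,dy$. This operator is a contraction on every $L^p$ and every $H^s$, and it maps $H^s$ to $H^{s'}$ for all $s,s'$. Moreover,
\begin{equation}\label{est:moll}
\begin{gathered}
\|f-J_\delta f\|_{L^2}\leq\delta\|\nabla f\|_{L^2}\,,\qquad\|f-J_\delta f\|_{L^4}\leq C\delta^{1/4}\|f\|_{H^1}\,,\\
\|J_\delta f\|_{L^\infty}\leq C\delta^{-3/2}\|f\|_{L^2}\,.
\end{gathered}
\end{equation}

We also use three classical results.
\begin{itemize}
\item \emph{Lions--Magenes lemma} (\cite{Te}, Chapter III, Lemma 1.2). Let $E\subset F\subset E'$ be Hilbert spaces with dense continuous embeddings. If $Z\in L^2_T(E)$ and $\d_tZ\in L^2_T(E')$, then $Z\in\mc C([0,T];F)$ and $\frac d{dt}\|Z\|^2_F=2\langle\d_tZ,Z\rangle$.
\item \emph{DiPerna--Lions lemma} (\cite{DL}, Lemma II.1). If $v\in W^{1,1}_{loc}(\R^d)$ is divergence-free and $\mf c\in L^\infty(\R^d)$, then $v\cdot\nabla J_\delta\mf c-J_\delta\div(\mf c\,v)\to0$ in $L^1_{loc}$ as $\delta\to0$.
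\item \emph{Div-curl lemma} of Murat and Tartar (\cite{Mu}). If $X_n\rightharpoonup X$ and $Y_n\rightharpoonup Y$ in $L^2(\R^d)$, with $\div X_n=0$ and $\curl Y_n=0$, then $X_n\cdot Y_n\to X\cdot Y$ in $\mc D'$.
\end{itemize}

\subsection{Two lemmas on rough coefficients}

The first lemma concerns the commutator \eqref{eq:comm}. The vorticity method needs it to be small in $H^1_{loc}$. We only need smallness in $L^3_{loc}$, and this requires no regularity of $B$.

\begin{lemma}\label{l:comm}
Let $B\in L^\infty(\Omega)$ and $\psi\in H^1(\Omega)$. There is a function $\omega$, with $\omega(\delta)\to0$ as $\delta\to0$, such that
$$
\Bigl|\int_\Omega\mc C_\delta w\cdot L_\psi X\Bigr|\leq\omega(\delta)\,\|w\|_{H^1}\|X\|_{H^1}\qquad\mbox{for all }w,X\in H^1(\Omega;\R^3)\,.
$$
\end{lemma}

\begin{proof}
By H\"older's inequality and \eqref{est:sob},
$$
\|L_\psi X\|_{L^{3/2}}\leq C\|\psi\|_{H^1}\|X\|_{H^1}\,,\qquad\|\mc C_\delta w\|_{L^3}\leq C\|B\|_{L^\infty}\|w\|_{H^1}\,.
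$$
These bounds are uniform in $\delta$, and the integral is linear in $\psi$. By density, we may thus assume that $\psi$ is supported in a compact set $K$. Then so is $L_\psi X$. From the formula
$$
\mc C_\delta w(x)=\int\kappa(y)\,\bigl(B(x)-B(x-\delta y)\bigr)\times w(x-\delta y)\,dy
$$
we get
$$
\|\mc C_\delta w\|_{L^3(K)}\leq\sup_{|y|\leq\delta}\|B-B(\cdot-y)\|_{L^6(K)}\;\|w\|_{L^6}\,.
$$
The supremum tends to $0$ by continuity of translations in $L^6_{loc}$.
\end{proof}

For a smooth $\mf c$, two planar fields tangent to the level lines of $\mf c$ are parallel wherever $\nabla_h\mf c\neq0$. The second lemma is a version of this fact for measurable functions.

\begin{lemma}\label{l:plateau}
Let $\mf c\in L^\infty(\R^2)$, with plateau set $\mc P$ given by \eqref{eq:plateau}. Let $v,w\in H^1(\R^2;\R^2)$ be such that $v$, $w$, $\mf c\,v$ and $\mf c\,w$ are divergence-free. Then $v^\perp\cdot w=0$ almost everywhere in $\R^2\setminus\mc P$.
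\end{lemma}

\begin{proof}
By the DiPerna--Lions lemma, $v\cdot\nabla_hJ_\delta\mf c\to0$ in $L^1_{loc}$. The chain rule then gives $\div_h(g(\mf c)\,v)=0$ for every $g\in\mc C^1(\R)$. The class of functions $g$ with this property is stable under bounded pointwise limits, so it contains every bounded Borel function. The same holds for $w$.

We may assume that $\mc O:=\R^2\setminus\mc P$ has positive measure. Choose a probability measure on $\mc O$ equivalent to the Lebesgue measure, and let $\mu$ be its image under $\mf c$. By the definition of $\mc P$, the measure $\mu$ has no atom. So $F(y):=\mu(]-\infty,y])$ is continuous, and it maps $\mu$ to the Lebesgue measure on $[0,1]$. Set
$$
g_n:=\one_{\R\setminus\mc Y}\;e^{2\pi inF}\,,\qquad\mbox{so that }\ |g_n(\mf c)|^2=\one_{\mc O}\,.
$$
For $f\in L^1(\R^2)$, the image of the measure $\one_{\mc O}f\,dx^h$ under $F\circ\mf c$ is absolutely continuous. By the Riemann--Lebesgue lemma, $\int f\,g_n(\mf c)\,dx^h\to0$. In other words, $g_n(\mf c)\rightharpoonup0$ weakly-$*$ in $L^\infty$.

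The fields $g_n(\mf c)\,w$ are divergence-free, the fields $\overline{g_n(\mf c)}\,v^\perp$ are curl-free, and both tend weakly to $0$ in $L^2$. By the div-curl lemma, applied to real and imaginary parts, their product tends to $0$ in $\mc D'$. But this product equals $\one_{\mc O}\,v^\perp\cdot w$ for every $n$.
\end{proof}

\subsection{On the BD entropy structure}\label{app:BD}

\begin{proof}[Proof of Proposition \ref{p:BD}]
The computation is that of Bresch, Desjardins and Lin \cite{BDL}. Only the estimate of the Coriolis term differs from \cite{F2}.

Set $\lambda:=h'(\rho)+h_c'(\rho)-\Delta\rho$, so that $\nabla\Pi(\rho)-\rho\nabla\Delta\rho=\rho\nabla\lambda$. By the mass equation,
$$
\int_\Omega\rho u\cdot\nabla\lambda=\frac d{dt}\int_\Omega\Bigl(h(\rho)+h_c(\rho)+\frac12|\nabla\rho|^2\Bigr)\,.
$$
Multiplying the momentum equation by $u$ then gives the energy equality.

The mass equation also gives $\rho\,(\d_t+u\cdot\nabla)\,\d_i\log\rho=-\sum_j\d_j(\rho\,\d_iu^j)$. Let $w:=u+\nu\nabla\log\rho$ and $(Au)_{ij}:=(\d_ju^i-\d_iu^j)/2$. Then
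$$
\rho\,(\d_t+u\cdot\nabla)w-\nu\div(\rho Au)+\frac1{\veps^2}\,\rho\nabla\lambda+\frac1\veps\,B\times\rho u=0\,.
$$
We multiply by $w$ and integrate. Since $Au:\nabla^2\log\rho=0$, we obtain
$$
\frac d{dt}E_\veps[\rho,w]+\nu\int_\Omega\rho|Au|^2+\frac\nu{\veps^2}\int_\Omega\Bigl(\frac{\Pi'(\rho)}\rho|\nabla\rho|^2+|\nabla^2\rho|^2\Bigr)=-\frac\nu\veps\int_\Omega(B\times u)\cdot\nabla\rho\,.
$$
By Young's inequality, the right-hand side is at most
$$
\frac\nu{2\veps^2}\int_\Omega\frac{|\nabla\rho|^2}\rho+\frac\nu2\,\|B\|^2_{L^\infty}\int_\Omega\rho|u|^2\,.
$$
The first term is absorbed on the left, because $\Pi'\geq1/2$. The second is at most $\nu\|B\|^2_{L^\infty}E_\veps[\rho_0,u_0]$. An integration in time ends the proof.
\end{proof}

\end{document}
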